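\documentclass[12pt,a4paper]{article}
\usepackage[margin=2.1cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\C{\mathbb{C}}
\def\cL{\mathcal{L}}
\def\cB{\mathcal{B}}
\def\cS{\mathcal{S}}
\def\cG{\mathcal{G}}
\def\cR{\mathcal{R}}
\def\cO{\mathcal{O}}
\def\fM{\mathfrak{M}}
\def\fg{\mathfrak{g}}
\def\ft{\mathfrak{t}}
\def\fa{\mathfrak{a}}
\def\gl{\mathfrak{gl}}
\def\fsl{\mathfrak{sl}}
\def\tr{\operatorname{tr}}
\def\tC{\widetilde{C}}
\def\tPhi{\widetilde{\Phi}}

\begin{document}

\begin{center}
{\Large\bf Bi-Hamiltonian structure of spin Calogero--Moser\\[3pt] and Hitchin systems: the classification}
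\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We classify the Poisson structures with respect to which a Hitchin system is Hamiltonian. Apart from explicitly listed small cases, the base curve and the divisor of poles are arbitrary, and the Lie algebra is $\gl_n$ or any simple Lie algebra. Up to gauge transformations and translations along the flows, every generic symplectic leaf belongs to a linear bracket of Bottacin--Markman type or, in type $A$ and genus at most one, to a quadratic bracket of Sklyanin type. It follows that a complete bi-Hamiltonian structure exists if and only if the divisor of poles moves in a pencil, or the curve is elliptic and the Lie algebra is of type $A$. In particular, for Coxeter number at least five the elliptic spin Calogero--Moser hierarchy is bi-Hamiltonian in type $A$ and in no other type.
\end{abstract}

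\tableofcontents

\section{Introduction}

Ever since the work of Magri \cite{M}, compatible Poisson brackets have served as an explanation of integrability: the Casimir functions of a Poisson pencil arrange themselves into Lenard chains of commuting Hamiltonians \cite{GZ}. For many-body models of Calogero--Moser type it has been unclear how far this explanation reaches. Feh\'er \cite{F} found a linear and a quadratic bracket for the holomorphic spin Sutherland hierarchy of $\mathrm{GL}(n,\C)$, and singled out the elliptic case as a challenge.

The elliptic spin Calogero--Moser model of a Lie algebra $\fg$, with Cartan subalgebra $\ft$ and root vectors $X_\alpha$, has the Lax matrix and the Hamiltonian
\be\label{Lax}
L(z)=p+\sum_\alpha \phi_\alpha\frac{\sigma(z+\alpha(q))}{\sigma(z)\sigma(\alpha(q))}X_\alpha,
\qquad
H=\frac12(p,p)-\frac12\sum_\alpha\phi_\alpha\phi_{-\alpha}\,\wp(\alpha(q)).
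\ee
Here $q,p\in\ft$, and the spin $\phi$ is taken modulo the Cartan torus \cite{LX}. This model is the Hitchin system of an elliptic curve with one pole \cite{N}. Hitchin systems \cite{Hi} are attached to any curve $C$ and any divisor of poles $D$, and they also include the Gaudin models and the elliptic tops. It is therefore natural to ask which Hitchin systems are bi-Hamiltonian.

Several constructions are known. Bottacin \cite{Bo} and Markman \cite{Ma} associated a Poisson bracket with each section of $\cO(D)$. In genus zero these are the linear brackets of Reyman and Semenov-Tian-Shansky \cite{RS}. For $\gl_n$ in genus zero and one there are also quadratic brackets. Their compatibility with the linear ones was established by Harnad and Hurtubise \cite{HH} and, for the elliptic top, by Khesin, Levin and Olshanetsky \cite{KLO}. Hurtubise and Markman \cite{HM} noted that this list reflects the Poisson structures of the ruled surface containing the spectral curves. These works do not decide whether there are brackets of some other origin, which might exist for other Lie algebras or in higher genus.

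We shall prove that \emph{the known brackets account for all Hamiltonian structures of the Hitchin systems}. No compatibility with the canonical bracket is assumed, nor any $r$-matrix form or bound on the degree in the Lax matrix. The precise statement is Theorem \ref{main}. In Theorem \ref{biham} we deduce that a complete bi-Hamiltonian structure exists exactly when
\be
\dim H^0(C,\cO(D))\ge2,\qquad\text{or}\qquad C\text{ is elliptic and }\fg\text{ is of type }A.
\ee
Thus Hitchin's original systems are not bi-Hamiltonian, and neither are the models \eqref{Lax} outside type $A$. For $\gl_n$, the hierarchy \eqref{Lax} has precisely two kinds of Hamiltonian structure, and they obey the recursion relation found in \cite{F} in the trigonometric case. All these statements are subject to the inequalities \eqref{hyp}, which exclude some small cases.

The proof starts from the cubic condition of Donagi and Markman \cite{DM}. For Hitchin systems the cubic is a sum over branch points, by a formula of Pantev, Balduzzi \cite{Ba} and Bruzzo--Dalakov \cite{BD}; we rederive the version we need. We regard the cubic condition as a linear equation for an unknown bracket. It is solved by means of multiplication maps, in the spirit of Donagi's symmetrizer lemma \cite{Do} and Green's Koszul method \cite{Gr}. The Saito--Dubrovin product on the orbit space of the Weyl group lets us treat all Lie algebras at once.

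Section \ref{S2} fixes the setting and recalls the known brackets. The classification is proved in Section \ref{S3}, with one algebraic lemma postponed to the appendix. Section \ref{S4} contains the bi-Hamiltonian criterion and its application to \eqref{Lax}. The last section lists some open problems.

\section{Hamiltonian structures on the Hitchin fibration}\label{S2}

Let $C$ be a compact connected Riemann surface of genus $g$ with canonical bundle $K$, and let $\cL$ be a line bundle of degree $\ell$ on $C$. Lax matrices with poles on $D$ correspond to $\cL=K(D)$. Tensor products of line bundles are written by juxtaposition.

The Lie algebra $\fg$ is either simple or $\gl_n$, and \emph{type $A$} refers to both $\fsl_n$ and $\gl_n$. For simple $\fg$ we fix a Cartan subalgebra $\ft$ with Weyl group $W$ and invariant form $(\ ,\ )$. We also fix basic invariants $P_1,\dots,P_r$ of degrees $2=d_1<d_2\le\dots\le d_r=h$, where $h$ is the Coxeter number. Recall that $\sum_i(d_i-1)=rh/2$ and $d_{r-1}<h$, and that $d_{r-1}=h-1$ and $d_2=3$ happen only in type $A$. For $\gl_n$ the symbols $r$, $h$, $P_i$ refer to the traceless part. Throughout the paper we assume that
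\be\label{hyp}
\ell\ge2g-2,\quad (h-2)\ell\ge3,\qquad\text{and if } g=0\text{, then }\ \ell\ge3,\quad (h-2)\ell\ge14.
\ee
In particular $r\ge2$. We call $g=\ell=1$ the \emph{one-spin case}, and then write $\cL=\cO(o)$ with $o\in C$. This is the model \eqref{Lax}, for which \eqref{hyp} means $h\ge5$.

The Hitchin Hamiltonians are the coordinates on $\cB=\bigoplus_iH^0(\cL^{d_i})$. For $\gl_n$ there is one more summand, $H^0(\cL)$, which carries the trace. A point $b=(b_1,\dots,b_r)$ determines the cameral curve $\tC_b\subset\ft\otimes\cL$ by the equations
\be
P_i(\lambda)=b_i(x),\qquad x\in C.
\ee
This is a $W$-cover of $C$, branched over the zero divisor $Z$ of the discriminant $\prod_\alpha\alpha(\lambda)$. Let $\cB^\circ$ be the set of those $b$ for which $Z$ is reduced and, in the one-spin case, $b_1(o)\ne0$. The bundles $\cL^{d_i}$ are globally generated, so $\cB^\circ$ is Zariski open and dense by Bertini's theorem. For $b\in\cB^\circ$ the curve $\tC_b$ is smooth and connected, with simple ramification.

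Let $\fM\to\cB^\circ$ be the moduli space of $\cL$-valued Higgs bundles of a fixed topological type. We use only the following description of it \cite{Fa,DG}. The fibre $\fM_b$ is a torsor under an abelian variety determined by the cameral cover, and
\be
H^1(\fM_b,\C)=H^1(\tC_b,\ft)^W
\ee
as variations of Hodge structure. The holomorphic one-forms on $\fM_b$ are thereby identified with the space $U=U_b$ of $W$-equivariant, $\ft$-valued holomorphic differentials on $\tC_b$. We write $\fM_O$ for the part of $\fM$ over a subset $O\subset\cB^\circ$.

\begin{definition}\label{ham}
A \emph{Hamiltonian structure} over an open set $O\subset\cB^\circ$ is a holomorphic Poisson structure on $\fM_O$ for which the functions on $O$ commute and their Hamiltonian vector fields span the tangent spaces of the fibres.
\end{definition}

Admitting meromorphic brackets would give nothing new. If such a bracket generates the linear flows on the fibres, then it is invariant under these flows, and so its polar set is a union of fibres.

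On $\fM_b$, the Hamiltonian vector field of a function $f$ on $O$ is an element of $U^*$. It has the form $df\circ T$ for an injective linear map $T:U\to T_b\cB$, which depends linearly on the bracket. The symplectic leaves are the manifolds $\fM_B$, where $B$ is an integral manifold of the image of $T$.

More generally, let $B\subset\cB^\circ$ be a submanifold and let $\Omega$ be a holomorphic symplectic form on $\fM_B$ with Lagrangian fibres. Contracting $\Omega$ with lifts of tangent vectors of $B$ gives isomorphisms
\be
\theta:T_bB\to U_b,
\ee
and on a symplectic leaf $\theta=T^{-1}$. The periods of $\theta$ are the differentials of the action variables, so they are \emph{closed} one-forms on $B$. Two symplectic forms with the same $\theta$ differ by a closed two-form pulled back from $B$. Locally this two-form is $d\beta$, and it is removed by the translation along the fibres that the one-form $\beta$ generates. Hence it suffices to classify the possible $\theta$.

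We now set up some notation at a fixed $b\in\cB^\circ$. Put $e_i=\partial/\partial P_i$ and, for a line bundle $N$ on $C$,
\be
\cR:=\bigoplus_{i=1}^r\cL^{d_i-h}e_i,\qquad \Gamma(N):=H^0(C,\cR\otimes N),\qquad A:=K\cL^{h-1}.
\ee
We identify a local section $\sum y_ie_i$ of $\cR\otimes N$ with the solution $y$ of $dP_i(y)=y_i$ on $\tC_b$. The Jacobian of the $P_i$ is a constant multiple of $\prod_{\alpha>0}\alpha$. Thus $\cR\otimes N$ is the sheaf of equivariant sections of $\ft\otimes N\cL^{1-h}$ with at most simple poles at the ramification points. Derivatives with respect to $b$ are always taken at fixed $x\in C$, and a tangent vector $v$ is identified with $\partial_v\lambda$. Then
\be
U=\Gamma(A),\qquad T_b\cB=\Gamma(\cL^h),
\ee
and $\lambda$ itself is the Euler field $E=\sum_id_ib_ie_i\in\Gamma(\cL^h)$. The sections without poles are the combinations of the gradients $\nabla P_i$.

We quote the following result of Saito and Dubrovin (see \cite{Sa} and Lecture 4 of \cite{Du}). The polynomial vector fields on $\ft/W$ carry a commutative, associative product $e_ie_j=\sum_kc_{ij}^ke_k$ with unit $e_r$. Here $c_{ij}^k$ is an invariant polynomial of degree $h-d_i-d_j+d_k$, and the ideal generated by the Euler field is the module spanned by the gradients.

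Hence $\cR$ is a sheaf of algebras, and its sections without poles are the multiples of $E$. The determinant of $(\nabla P_i,\nabla P_j)$ is a constant multiple of the discriminant, so $E$ is not a zero divisor and $\cR/(E)=\cO_Z$. For $y\in\Gamma(N)$ we call its image
\be
\bar y\in H^0(Z,N)
\ee
the \emph{polar value} of $y$. Taking polar values respects products. We regard $H^0(N)$ as the subspace $H^0(N)e_r$ of $\Gamma(N)$.

In type $A$, equivariant objects on $\tC_b$ amount to scalar objects on the spectral curve $F(x,\lambda)=0$, where $F$ is the characteristic polynomial. Taking the coefficients of $F$ as the $P_i$, we have $e_i=\lambda^{n-d_i}$. The product is that of polynomials modulo $\partial F/\partial\lambda$, and the polar value is the value at the double root. For $\gl_n$, the spaces $U$ and $T_b\cB$ have the extra summands $H^0(K)$ and $H^0(\cL)$, on which the polar value is zero.

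A change of the local trivialization of $\cL$ alters $\partial_x\lambda$ inhomogeneously only by a multiple of $\lambda$. Its polar value $\varepsilon\in H^0(Z,K\cL^h)$ is therefore well defined. It vanishes nowhere, since $\alpha(\lambda)$ is a local parameter at a ramification point belonging to the root $\alpha$. For $v\in T_b\cB$ we put
\be
\xi(v):=\bar v/\varepsilon\in H^0(Z,K^{-1}).
\ee

\begin{lemma}\label{rauch}
Let $\omega\in U_b$ depend holomorphically on $b$. Then $\partial_v\omega$ is holomorphic away from the ramification points. Near these points it has a primitive with at most a simple pole, whose polar value is $\xi(v)\bar\omega$.
\end{lemma}

\begin{proof}
Near a branch point $x_0(b)$ we use the parameter $\zeta=\sqrt{x-x_0(b)}$. If $f$ is holomorphic in $(\zeta,b)$, then $\partial_vf+(\partial_vx_0)\,\partial_xf$ has no pole, being the derivative of $f$ at fixed $\zeta$. For $f=\lambda$ this gives $\partial_vx_0=-\xi(v)$. Taking for $f$ a local primitive of $\omega$, we obtain the claim.
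\end{proof}

The known brackets are labelled by the vector space of \emph{multipliers}
\be\label{mult}
\cS:=\{m=s+\kappa\lambda\mid s\in H^0(\cL K^{-1}),\ \kappa\in H^0(K^{-1}),\ \ \kappa=0\text{ outside type }A\}.
\ee
By \eqref{hyp} we have $H^0(K^{-1}\cL^{-j})=0$ for $j\ge1$, and thus
\be\label{low}
\Gamma(K^{-1})=H^0(K^{-1}),\qquad \Gamma(\cL K^{-1})=\cS.
\ee
For $\omega\in U$, the product $m\omega$ is a variation of $\lambda$. When $\kappa\ne0$, it is formed on the spectral curve. Its polar value is $\bar m\bar\omega$, and $\omega\mapsto m\omega$ is injective for $m\neq0$.

For $\fsl_n$ the variation $m\omega$ need not be traceless. In this case we let $\hat\cB$ denote the base of $\gl_n$, and we pull back $\fM$ and $U$ to it by taking the traceless part. In all other cases $\hat\cB:=\cB$.

\begin{proposition}\label{known}
Locally over the regular part of $\hat\cB$ there are Poisson structures $\pi_m$, depending linearly on $m\in\cS$, for which the functions on the base commute and $T\omega=m\omega$.
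\end{proposition}

\begin{proof}
Let $m\ne0$, take local sections $\omega_1,\omega_2$ of $U$, and put $v_j=m\omega_j$. Since $\xi(v_1)\bar\omega_2=\xi(v_2)\bar\omega_1$, Lemma \ref{rauch} shows that $\Theta:=\partial_{v_1}\omega_2-\partial_{v_2}\omega_1$ belongs to $U$. The terms $\kappa m\omega_1\omega_2$ cancel from the commutator of $v_1$ and $v_2$, leaving $[v_1,v_2]=m\Theta$. So the distribution $mU$ is integrable, and on its integral manifolds $\theta=d\lambda/m$ has closed periods.

Regard the sections of $U$ as fibrewise linear functions on $U^*$, and for functions $f,f'$ on the base set
\be
\{f,f'\}=0,\qquad\{\omega,f\}=\partial_{m\omega}f,\qquad\{\omega_1,\omega_2\}=\Theta.
\ee
Over an integral manifold $B$ this is the canonical bracket of $T^*B\cong U^*$. The period lattice consists of closed forms, so the bracket descends to the quotient, which a local section identifies with $\fM$. The formulae are linear in $m$.
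\end{proof}

Proposition \ref{known} is a reformulation of the constructions of \cite{Bo,Ma,HH,HM}. The action variables of $\pi_m$ are the periods of $\lambda/s$ if $\kappa=0$, and those of $\kappa^{-1}\log(s+\kappa\lambda)$ otherwise.

\section{The classification theorem}\label{S3}

Besides translations along the fibres, there is a second trivial way to change a Hamiltonian structure. Let $\cG$ be the identity component of the automorphism group of the pair $(C,\cL)$. It consists of the scalings $\lambda\mapsto u\lambda$ if $g\ge1$, and it is four-dimensional if $g=0$. In type $A$ we enlarge $\cG$ by the shifts $\lambda\mapsto\lambda+\nu$ with $\nu\in H^0(\cL)$.

The group $\cG$ acts on $\hat\cB$, and it maps the cameral curves and their abelian varieties isomorphically to each other. It acts linearly on $\cS$, whose elements are the bivectors $m\,\partial_x\wedge\partial_\lambda$ on the total space of $\cL$. The product $m\omega$ is equivariant. A \emph{gauge transformation} replaces $b$ by $\gamma(b)b$, where $\gamma$ is a holomorphic $\cG$-valued function.

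\begin{theorem}\label{main}
Assume \eqref{hyp}. Let $B\subset\cB^\circ$ be a submanifold, and let $\Omega$ be a holomorphic symplectic form on $\fM_B$ with Lagrangian fibres. Then, locally on $B$, there exist a gauge transformation and a constant multiplier $m\ne0$ such that the transformed family satisfies
\be\label{normal}
d\lambda=m\,\theta .
\ee
Consequently, every symplectic leaf of every Hamiltonian structure is obtained, locally over the base, from a leaf of some $\pi_m$ by a gauge transformation and a translation along the fibres.
\end{theorem}

To prepare the proof, let $\fa$ be the Lie algebra of $\cG$, and write $a\cdot\lambda$ for the variation of $\lambda$ induced by $a\in\fa$. If $a\cdot\lambda=0$, then $a$ fixes every point of $Z$, and so it acts trivially on $C$. As $\lambda$ has a non-zero traceless part, it follows that $a=0$.

By Riemann--Roch, $\dim U\ge r(h\ell/2+g-1)\ge(h-2)\ell+2\ell+2g-2$. On the other hand, $\dim\cS+\dim\fa$ is at most $2\ell+2$ for $g\ge1$, and at most $2\ell+11$ for $g=0$. Thus \eqref{hyp} gives
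\be\label{count}
\dim U>\dim\cS+\dim\fa .
\ee

We also need a duality. Suppose that $NN'=K\cL^{2h-2}$. For local sections $y$ of $\cR\otimes N$ and $y'$ of $\cR\otimes N'$, the scalar product $(y,y')$ is a one-form on $C$ with at most simple poles on $Z$. Its residue at a point of $Z$ is a non-zero multiple of $\bar y\bar y'$, because both polar parts point along the same coroot. The sum of the residues is therefore a perfect pairing
\be
\langle\ ,\ \rangle:H^0(Z,N)\times H^0(Z,N')\to\C,
\ee
which depends only on the product of its arguments. The identity $(\nabla P_i,y')=y'_i$ identifies the subsheaf of $\cR\otimes N$ of sections without poles with $(\cR\otimes N')^*\otimes K$. Its $H^1$ contains the obstruction to realizing a given polar value, and Serre duality yields
\be\label{dual}
\overline{\Gamma(N')}^{\,\perp}=\overline{\Gamma(N)}\qquad\text{whenever }NN'=K\cL^{2h-2}.
\ee

Finally, we use two results of Butler \cite{Bu}, the first of which is due to Mumford for line bundles.
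\begin{itemize}
\item[(B1)] If $\mathcal E$ and $\mathcal F$ are semistable bundles on $C$ with slopes $\mu(\mathcal E)>2g$ and $\mu(\mathcal F)\ge2g$, then $H^0(\mathcal E)\otimes H^0(\mathcal F)\to H^0(\mathcal E\otimes\mathcal F)$ is surjective.
\item[(B2)] If $N$ is a line bundle of degree at least $2g$, then the kernel $M_N$ of $H^0(N)\otimes\cO\to N$ is semistable, of slope at least $-2$.
\end{itemize}

\begin{lemma}\label{prod}
Let $\fg$ be simple and $\deg N\ge2g+1$. Outside the one-spin case, $H^0(N)\,U=\Gamma(AN)$. In the one-spin case, $H^0(N)\,U$ is the hyperplane of $\Gamma(AN)$ on which the coefficient of $e_1$ vanishes at $o$, and
\be\label{compl}
\Gamma(AN)=H^0(N)\,U+H^0(N\cL^{-1})\,E.
\ee
In all cases the polar values of $H^0(N)\,U$ fill $\overline{\Gamma(AN)}$.
\end{lemma}

\begin{proof}
The summands of $U$ are the spaces $H^0(K\cL^{d_i-1})e_i$. These line bundles have degree at least $2g$, so that (B1) applies, except for $i=1$ in the one-spin case. There the bundle is $\cO(o)$, whose sections are the multiples of a single section vanishing at $o$. This gives the hyperplane. The bundle $N\cL^{-1}$ has degree at least two, so it has a section that does not vanish at $o$. Since $b_1(o)\ne0$, we obtain \eqref{compl}. The last claim follows from $\bar E=0$.
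\end{proof}

Put $V:=H^0(A)\subset U$. The next lemma is proved in the appendix.

\begin{lemma}\label{cubic}
Let $\Phi$ be a symmetric trilinear form on $U$ such that $\Phi(\omega_1,\omega_2,\omega_3)=\Phi_{\omega_1}(\bar\omega_2\bar\omega_3)$, with linear forms $\Phi_{\omega_1}$ on $H^0(Z,A^2)$. Then there is a linear form $\Psi$ on $H^0(Z,A^3)$ for which
\be
\Phi(w,\omega,\omega')=\Psi(\bar w\,\bar\omega\,\bar\omega'),\qquad\forall w\in V,\ \ \forall\omega,\omega'\in U.
\ee
\end{lemma}

We can now solve the cubic condition at a single point of the base.

\begin{proposition}\label{point}
Fix $b\in\cB^\circ$, and let $T:U\to T_b\cB$ be a linear map for which
\be\label{DMc}
\Phi(\omega_1,\omega_2,\omega_3):=\langle\xi(T\omega_1),\bar\omega_2\bar\omega_3\rangle
\ee
is symmetric. Then there exist a unique $m\in\cS$ and a unique linear map $a:U\to\fa$ such that
\be\label{Tform}
T\omega=m\omega+a(\omega)\cdot\lambda,\qquad\forall\omega\in U.
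\ee
\end{proposition}

\begin{proof}
Apply Lemma \ref{cubic} and write $\Psi=\langle c/\varepsilon,\,\cdot\,\rangle$ with $c\in H^0(Z,\cL K^{-1})$. For every $\omega\in U$, the element $\xi(T\omega)-c\bar\omega/\varepsilon$ is orthogonal to the polar values of $VU$. These fill $\overline{\Gamma(A^2)}$ by Lemma \ref{prod}. From \eqref{dual} and \eqref{low} we get
\be\label{step1}
\overline{T\omega}=c\,\bar\omega+\tau(\omega)\,\varepsilon\qquad\text{with}\quad\tau(\omega)\in H^0(K^{-1}).
\ee

Next take any $y\in H^0(K\cL^{h-2})e_r$. By \eqref{dual}, $\bar y$ is orthogonal to $\overline{T\omega}$. It is also orthogonal to $\tau\varepsilon$ for every vector field $\tau$ on $C$. Indeed, $(\lambda,y)$ is a multiple of $dP_1(y)=0$, so $(\tau\partial_x\lambda,y)$ does not depend on the trivialization of $\cL$. It is a global one-form with poles only on $Z$, and its residues add up to zero.

Hence \eqref{step1} implies that $c$ is orthogonal to the polar values of $H^0(K\cL^{h-2})\,U$. We have $\deg K\cL^{h-2}\ge2g+1$ by \eqref{hyp}, so these fill $\overline{\Gamma(K^2\cL^{2h-3})}$. Using \eqref{dual} and \eqref{low} once more, we find that $c=\bar m$ for some $m\in\cS$.

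The variation $v:=T\omega-m\omega$ has the polar value $\tau\varepsilon$, with $\tau=\tau(\omega)$. In type $A$ we pass to the traceless parts of $v$ and $\lambda$, since the trace can be absorbed by a shift. In a local trivialization of $\cL$ we may write
\be
v-\tau\partial_x\lambda=f_1\lambda+\sum_{i\ge2}f_i\nabla P_i
\ee
with holomorphic $f_i$. Only $f_1$ transforms inhomogeneously under a change of trivialization. For $i\ge2$ the coefficient $f_i$ is thus a global section of $\cL^{2-d_i}$, and it vanishes because $d_i\ge3$. Then $\tau\partial_x+f_1$ is a globally defined operator on $\cL$, that is, an infinitesimal automorphism of $(C,\cL)$. This proves \eqref{Tform}.

For uniqueness, note that $mU\subset\fa\cdot\lambda$ forces $m=0$ by \eqref{count}, and that $a\mapsto a\cdot\lambda$ is injective.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $v_1,v_2$ be coordinate vector fields on $B$, and put $\omega_j=\theta(v_j)$. Since the periods of $\theta$ are closed, all periods of the meromorphic differential
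\be
\Theta=\partial_{v_1}\omega_2-\partial_{v_2}\omega_1
\ee
vanish. So $\Theta$ is the differential of a meromorphic function $\chi$ on $\tC_b$, which can be made equivariant by averaging. By Lemma \ref{rauch} it has at most simple poles, with
\be\label{chi}
\bar\chi=\xi(v_1)\bar\omega_2-\xi(v_2)\bar\omega_1\in\overline{\Gamma(\cL^{h-1})}.
\ee
By \eqref{dual}, $\bar\chi$ is orthogonal to $\bar\omega_3$ for all $\omega_3\in U$. This says that \eqref{DMc} is symmetric for $T=\theta^{-1}$. Proposition \ref{point} then gives
\be\label{conn}
d\lambda=m\,\theta+a\cdot\lambda,
\ee
where $m$ is an $\cS$-valued function and $a$ is an $\fa$-valued one-form on $B$. Both are holomorphic, being the unique solution of a holomorphic linear system of constant rank. By \eqref{count}, $m$ vanishes nowhere.

A gauge transformation $\gamma$ preserves the periods of $\theta$ and the form of \eqref{conn}. It replaces $m$ by $\gamma m$ and $a$ by $\mathrm{Ad}_\gamma a+d\gamma\,\gamma^{-1}$. Thus $d-a$ is a connection. We claim that it is flat and that $m$ is covariantly constant. Both assertions are gauge invariant, so we may verify them at a point $b_0$ in a gauge where $a(b_0)=0$.

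At $b_0$ we then have $\bar v_j=\bar m\bar\omega_j$, and \eqref{chi} shows that $\bar\chi=0$. Hence $\chi$ is constant and $\Theta=0$ at $b_0$. Let $\psi(v):=\partial_vs+(\partial_v\kappa)\lambda$ be the derivative of the $\cS$-valued function $m$. We take the exterior derivative of \eqref{conn} and evaluate it at $b_0$. The contribution of the $\lambda$ in $m=s+\kappa\lambda$ is $\kappa(m\omega_1\omega_2-m\omega_2\omega_1)=0$, and there remains
\be\label{curv}
\psi(v_1)\,\theta(v_2)-\psi(v_2)\,\theta(v_1)+da(v_1,v_2)\cdot\lambda=0,\qquad\forall v_1,v_2\in T_{b_0}B.
\ee

Suppose that $\psi(v_1)\ne0$ for some $v_1$. By \eqref{curv}, multiplication by $\psi(v_1)$ embeds $\theta(\ker\psi)$ into $\fa\cdot\lambda$. This gives $\dim U-\dim\cS\le\dim\fa$, contrary to \eqref{count}. Therefore $\psi=0$, and then $da=0$ at $b_0$. This proves the claim.

In a flat local gauge we have $a=0$ and $m$ is constant, which is \eqref{normal}. In this gauge $B$ is immersed in $\hat\cB$ as an integral manifold of $mU$, and its $\theta$ is that of $\pi_m$. We saw in Section \ref{S2} that $\theta$ determines $\Omega$ up to a translation along the fibres.
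\end{proof}

\section{The bi-Hamiltonian cases}\label{S4}

\begin{definition}
A \emph{bi-Hamiltonian structure} over $O$ is a pencil $\Pi_t=\Pi_0+t\Pi_1$ of Poisson structures on $\fM_O$ that are Hamiltonian structures for all small $t$. It is \emph{complete} if the differentials of the local Casimir functions of these $\Pi_t$ span $T_b^*\cB$ at every $b\in O$.
\end{definition}

The Taylor coefficients in $t$ of a Casimir function of $\Pi_t$ form a Lenard chain. Completeness means that such chains produce the whole hierarchy, as in \cite{GZ}.

\begin{theorem}\label{biham}
Assume \eqref{hyp}.
\begin{itemize}
\item[(a)] If $\cS=0$, there is no Hamiltonian structure over any non-empty open subset of $\cB^\circ$.
\item[(b)] If $\dim\cS=1$, there is no complete bi-Hamiltonian structure over any such subset. For simple $\fg$, the Casimir functions of a bi-Hamiltonian structure generate at most one independent flow.
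\item[(c)] If $\dim\cS\ge2$, there is a complete bi-Hamiltonian structure over a neighbourhood of a general point of $\cB$.
\end{itemize}
Case (c) occurs exactly when $\dim H^0(\cL K^{-1})\ge2$, or $g=1$ and $\fg$ is of type $A$.
\end{theorem}

\begin{proof}
Part (a) is immediate from Theorem \ref{main}, and the last sentence follows from \eqref{mult}.

For (b), let $m$ span $\cS$ and fix $b$. The map $T_t$ associated with $\Pi_t$ is affine in $t$. Equation \eqref{conn} and the uniqueness in Proposition \ref{point} give
\be
T_t\omega=f_t\,m\omega+a_t(\omega)\cdot\lambda,\qquad f_t=f_0+tf_1\ne0,\qquad a_t=a_0+ta_1.
\ee
Setting $\eta:=f_1a_0-f_0a_1:U\to\fa$, we obtain
\be\label{diff}
f_t\,T_0\omega-f_0\,T_t\omega=t\,\eta(\omega)\cdot\lambda .
\ee
If $f$ is a Casimir function of $\Pi_t$, then $df\circ T_t=0$. By \eqref{diff}, its $\Pi_0$-Hamiltonian vector field $df\circ T_0\in U^*$ vanishes on $\ker\eta$. All these vector fields therefore span a space of dimension at most $\dim\fa<\dim U$, whereas completeness requires them to span $U^*$. Moreover, $\dim\cS=1$ implies that $g\ge1$ and $\kappa=0$. For simple $\fg$ the map $\eta$ then takes values in the line of scalings, which proves the second claim.

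For (c), choose independent $m_0,m_1\in\cS$ and put $\Pi_t=\pi_{m_0+tm_1}$. The ratio $m_0/m_1$ is a non-constant function on $C$, or on the spectral curve. An element of $\bigcap_t(m_0+tm_1)U$ thus has infinitely many zeros and must vanish. Dually, the differentials of the Casimir functions span the cotangent space of the base. This settles every case in which $\hat\cB=\cB$. It also settles $\fsl_n$ whenever $m_0,m_1$ can be chosen with $\kappa=0$, since these brackets restrict to $\cB$.

Only the one-spin case of $\fsl_n$ is left. Regard $\lambda$ as a meromorphic function with a pole over $o$, so that $s$, $\kappa$ and $\tr\lambda$ are constants. Let $\mathcal H\subset\hat\cB$ be a hypersurface on which the coefficient of the pole of order $n$ of $\det\lambda$ has a fixed non-zero value. For traceless $\omega$,
\be
\partial_{m\omega}\log\det\lambda=\kappa\tr\omega+s\tr(\omega/\lambda)
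\ee
vanishes at $o$. So all $\pi_m$ restrict to $\mathcal H$, where they give a complete pencil by the argument above. The gauge transformation $\lambda\mapsto e^{\nu}(\lambda-\nu)$, with $\nu=\tr\lambda/n$, is a local isomorphism from $\mathcal H$ to $\cB$. It transfers the pencil to $\cB$.
\end{proof}

\begin{remark}
Let $g\ge2$ and $\cL=K(D)$ with $D\ge0$. Case (b) applies whenever $\deg D$ is less than the gonality of $C$. For Hitchin's original system, $D=0$, there are no Casimir functions, and one might try instead to obtain the integrals as eigenvalues of a recursion operator. For simple $\fg$ this fails as well. By \eqref{conn}, the maps $T,T'$ of any two Hamiltonian structures are such that $T'T^{-1}$ is a scalar plus an operator of rank at most one. The recursion operator is block triangular, with diagonal blocks equivalent to $T'T^{-1}$ and its transpose. It therefore has at most two distinct eigenvalues.
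\end{remark}

We return to the model \eqref{Lax}. Modulo the discrete identifications of the positions, its generic phase space is open and dense in the moduli space of the one-spin case \cite{N}. We trivialize $K$ by $dz$.

\begin{corollary}\label{CM}
Consider the elliptic spin Calogero--Moser hierarchy of $\fg$, with $h\ge5$.
\begin{itemize}
\item[(i)] If $\fg$ is not of type $A$, then on every leaf of every Hamiltonian structure the action variables are, up to a gauge transformation, the periods of $\lambda\,dz$. No complete bi-Hamiltonian structure exists.
\item[(ii)] In type $A$ there are exactly two possibilities up to gauge transformations: the periods of $\lambda\,dz$, and constant multiples of the periods of $\log\lambda\,dz$. A complete bi-Hamiltonian structure exists.
\item[(iii)] For $\gl_n$, let $\{\ ,\ \}_1$ and $\{\ ,\ \}_2$ be the compatible brackets with the multipliers $1$ and $\lambda$. For every fixed $z\ne0$, the functions $H_k(z)=\frac1k\tr L(z)^k$ satisfy
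\be\label{lenard}
\{\,\cdot\,,H_k(z)\}_2=\{\,\cdot\,,H_{k+1}(z)\}_1,\qquad\forall k\ge1.
\ee
\end{itemize}
\end{corollary}

\begin{proof}
Here $\cS$ consists of the constants outside type $A$, and of the functions $s+\kappa\lambda$ with constant $s,\kappa$ in type $A$. A scaling brings a non-zero constant to $1$. If $\kappa\ne0$, a shift brings $s+\kappa\lambda$ to $\kappa\lambda$, and $\kappa$ is invariant under $\cG$. So (i) and (ii) follow from Theorems \ref{main} and \ref{biham}. For (iii), note that $\partial_{\lambda\omega}H_k(z)$ and $\partial_\omega H_{k+1}(z)$ are both equal to the value of $\tr(\lambda^k\omega)/dz$ at $z$.
\end{proof}

Equation \eqref{lenard} is the elliptic counterpart of the recursion in \cite{F}. As anticipated there, the existence of this pair can also be inferred from the elliptic top \cite{KLO}. What the corollary adds is that the hierarchy has no third kind of Hamiltonian structure, and that the second one has no analogue for the other simple Lie algebras.

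\section{Conclusion}

We have shown that the abelian varieties of a Hitchin system determine its possible symplectic structures, up to the finite-dimensional choice of a multiplier and two trivial operations. This is Theorem \ref{main}. Theorem \ref{biham} turns it into a necessary and sufficient condition for the Lenard--Magri scheme to generate the hierarchy. For the elliptic spin Calogero--Moser models with $h\ge5$, the condition selects type $A$.

Some questions remain open. First, we have not treated the cases excluded by \eqref{hyp}. For $g\ge1$ these are the algebras of rank one, the triples $(g,\ell,h)=(1,1,3),(1,1,4),(1,2,3),(2,2,3)$, and the bundles with $\ell<2g-2$ or $\ell\le0$. Some restriction is certainly needed: for $\fsl_2$ with $g=\ell=1$ the fibres are curves, and every curve in the base supports a symplectic form. Second, our results concern the generic leaves. They say nothing about the small leaves that describe the spinless models. Finally, the proof uses the compactness of the fibres. It would be interesting to find a substitute for it on nodal and cuspidal curves, which underlie the trigonometric and rational models.

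\appendix
\section{The cubic relations among the polar values}

Here we prove Lemma \ref{cubic}. For $\gl_n$, symmetry implies that $\Phi$ vanishes whenever one of its arguments lies in the summand $H^0(K)$. We may therefore assume that $\fg$ is simple. Note that $\deg A\ge2g+2$ by \eqref{hyp}, so $V^2=H^0(A^2)$ by (B1).

\medskip\noindent\emph{Step 1. There is a linear form $\tPhi$ on $V^2U\subset\Gamma(A^3)$ such that}
\be\label{A1}
\tPhi(ww'\omega)=\Phi(w,w',\omega),\qquad\forall w,w'\in V,\ \ \forall\omega\in U.
\ee

The space $V^2U$ is the direct sum of its components along the $e_i$. So we may fix $i$ and take $\omega=fe_i$, with $f\in H^0(N)$ and $N=K\cL^{d_i-1}$. By symmetry, $\Phi(w,w',fe_i)$ depends on $w$ and $w'$ only through their product. It thus defines a linear form on $H^0(A^2)\otimes H^0(N)$. We must show that this form vanishes on the kernel of the multiplication into $H^0(A^2N)$.

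For $i=1$ in the one-spin case this kernel is zero, since $\dim H^0(N)=1$. In all other cases $\deg N\ge2g$, and the kernel is $H^0(A^2\otimes M_N)$. Now $\Phi(w,w',fe_i)$ depends on $w'$ and $f$ only through their product as well. Hence our form vanishes on $V\cdot H^0(A\otimes M_N)$. By (B2), the bundle $A\otimes M_N$ is semistable of slope at least $2g$. So $V\cdot H^0(A\otimes M_N)=H^0(A^2\otimes M_N)$ by (B1), as required.

\medskip\noindent\emph{Step 2. The form $\tPhi$ extends to $\Gamma(A^3)$ in such a way that}
\be\label{A2}
\tPhi(wy)=\Phi_w(\bar y),\qquad\forall w\in V,\ \ \forall y\in\Gamma(A^2).
\ee

By \eqref{A1}, this identity holds for $y\in VU$. Outside the one-spin case nothing more is needed, because Lemma \ref{prod} gives $VU=\Gamma(A^2)$ and $V^2U=\Gamma(A^3)$.

In the one-spin case $A=\cL^{h-1}$, and \eqref{compl} reads
\be\label{A3}
\Gamma(A^2)=VU+H^0(\cL^{h-2})E,\qquad\Gamma(A^3)=V^2U+H^0(\cL^{2h-3})E.
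\ee
Let $s_o$ be a non-zero section of $\cL$. Since $b_1(o)\ne0$, the two summands of $\Gamma(A^3)$ intersect in $s_oH^0(\cL^{2h-4})E$. As $h\ge5$, (B1) shows that this intersection equals $V\cdot s_oH^0(\cL^{h-3})E$. The space $s_oH^0(\cL^{h-3})E$ lies in $VU$ and has zero polar value, so $\tPhi$ vanishes on the intersection. We may therefore extend $\tPhi$ by zero on $H^0(\cL^{2h-3})E$. Both sides of \eqref{A2} then vanish for $y\in H^0(\cL^{h-2})E$, and \eqref{A2} follows from \eqref{A3}.

\medskip\noindent\emph{Step 3. We have}
\be\label{A4}
\tPhi(\omega y)=\Phi_\omega(\bar y),\qquad\forall\omega\in U,\ \ \forall y\in VU.
\ee

Indeed, let $y=w\omega'$ and apply \eqref{A2} to the product $\omega\omega'\in\Gamma(A^2)$. This gives $\tPhi(\omega y)=\Phi(w,\omega,\omega')$, which equals $\Phi_\omega(\bar y)$ by symmetry.

\medskip\noindent\emph{Step 4. The form $\tPhi$ vanishes on $E\,\Gamma(A^3\cL^{-h})$.}

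\medskip
Put $N=A^2\cL^{-h}=K^2\cL^{h-2}$, which has degree at least $2g+1$ by \eqref{hyp}. Outside the one-spin case we have $H^0(N)E\subset VU$, so $\tPhi$ vanishes on $U\cdot H^0(N)E$ by \eqref{A4}. By Lemma \ref{prod}, this space is $E\,\Gamma(AN)=E\,\Gamma(A^3\cL^{-h})$.

In the one-spin case we must show that $\tPhi$ vanishes on $E\,\Gamma(\cL^{2h-3})$. By \eqref{A2} it vanishes on $E\cdot V\,\Gamma(\cL^{h-2})$, where
\be
\Gamma(\cL^{h-2})=\bigoplus_iH^0(\cL^{d_i-2})e_i.
\ee
The map $V\otimes H^0(\cL^{d_i-2})\to H^0(A\cL^{d_i-2})$ is surjective for $d_i=2$, trivially, and for $d_i\ge4$ by (B1). This finishes the step outside type $A$.

In type $A$ we have $h=n\ge5$ and $d_2=3$. Then $V\,\Gamma(\cL^{n-2})$ is the hyperplane of $\Gamma(\cL^{2n-3})$ on which the coefficient of $e_2=\lambda^{n-3}$ vanishes at $o$. Choose $f\in H^0(\cL^3)$ and $f_1\in H^0(\cL^{n-3})$ that do not vanish at $o$. By \eqref{A3} there is $f_0\in H^0(\cL^{n-2})$ such that $k:=f_0+f_1\lambda$ satisfies $Ek\in VU$. For $\omega:=f\lambda^{n-4}\in U$, equation \eqref{A4} gives $\tPhi(E\omega k)=0$. But
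\be
\omega k=ff_0\lambda^{n-4}+ff_1\lambda^{n-3}
\ee
lies outside the hyperplane. Hence $\tPhi$ vanishes on all of $E\,\Gamma(\cL^{2n-3})$.

\medskip
The space considered in Step 4 is the kernel of the polar value map on $\Gamma(A^3)$. Therefore $\tPhi(y)=\Psi(\bar y)$ for some linear form $\Psi$ on $H^0(Z,A^3)$. Taking $y=\omega\omega'$ in \eqref{A2} completes the proof of Lemma \ref{cubic}. \qed

\end{document}
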